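\documentclass[11pt,a4paper,leqno]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\newlist{conditions}{enumerate}{1}
\setlist[conditions]{label=\normalfont(\alph*)}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CB}{\mathbb{C}}
\newcommand{\AB}{\mathbb{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\SC}{\mathcal{S}}
\newcommand{\OC}{\mathcal{O}}
\newcommand{\mf}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{\bf Curve-rational functions of higher smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
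\maketitle

\begin{abstract}
Let $W$ be an open or semialgebraic set of real points of a real algebraic variety with arbitrary singularities. Koll\'ar, Kucharz and Kurdyka proved that a function on $W$ is continuous and hereditarily rational if it is continuous and rational on every algebraic curve. We prove that continuity can be replaced in this theorem by any H\"older class $\C^{k,\alpha}$, by $\C^\infty$, by analyticity or by regularity. Moreover, rationality has to be tested only on curves of bounded degree; on a connected smooth open set of dimension $d$, it suffices to use $d$ families of parallel linear sections. For the class $\C^k$ the theorem holds on smooth sets, and it holds on singular sets under a uniformity condition which is also necessary. Without that condition it fails, even if curves are replaced by subvarieties of any bounded dimension. As a consequence, curves detect $k$-regulous functions on all varieties exactly when $k=0$ or $k=\infty$.
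\end{abstract}

\section{Introduction}

Our varieties are reduced, possibly reducible, and defined over $\R$. Since the real points of a quasi-projective variety lie in an affine open subset, we work with closed subvarieties $X\subset\AB^n$. A \emph{curve} is a closed subvariety of dimension at most $1$, which may be reducible. An open subset of $X(\R)$ is \emph{smooth} if it misses the singular locus of $X$. A \emph{smooth algebraic arc} is a smooth open subset, homeomorphic to $\R$, of the real locus of an irreducible curve.

We use the terminology of \cite{KKK,KN}.

\begin{definition}
Let $W\subset X(\R)$ and $f\colon W\to\R$. The function $f$ is \emph{regular at} $x\in W$ if $f=p/q$ on $W\cap\{q\ne0\}$ for some polynomials $p,q$ with $q(x)\neq0$. It is \emph{rational} if the Zariski closure of $W$ has a dense Zariski open subset $Y^0$ such that $f|_{W\cap Y^0}$ extends to a regular function on $Y^0$. It is \emph{hereditarily rational} if $f|_{W\cap Z}$ is rational for all closed subvarieties $Z\subset X$.
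\end{definition}

Suppose that $W$ is open in $X(\R)$ or semialgebraic. The main theorem of Koll\'ar, Kucharz and Kurdyka \cite[Theorem~1.7]{KKK} states that $f$ is continuous and hereditarily rational if and only if it is \emph{curve-rational}, that is, continuous and rational on $W\cap C$ for every irreducible curve $C\subset X$. We determine for which of the usual smoothness classes this remains true, and we weaken the rationality hypothesis.

\begin{definition}\label{def-class}
Let $\SC$ be one of the classes
\[
\C^0,\qquad \C^k\ \ (1\le k<\infty),\qquad \C^{k,\alpha}\ \ (0\le k<\infty,\ 0<\alpha\le1),\qquad \C^\infty,\qquad \C^\omega,\qquad \text{regular}.
\]
Here $\C^0$ means continuous and $\C^\omega$ means real analytic. For $\SC$ other than the first and the last class, $f\colon W\to\R$ is \emph{of class $\SC$ at $x\in W$} if it agrees near $x$ with a function of class $\SC$ defined on a neighborhood of $x$ in $\R^n$. A function is \emph{of class $\SC$} if it is so at all points of its domain.

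We say that $f$ is \emph{of class $\SC$ on curves} if $f|_{W\cap C}$ is of class $\SC$ for every curve $C\subset X$. It is \emph{uniformly of class $\C^k$ on curves} if for each $x\in W$ there is $\alpha>0$ such that $f|_{W\cap C}$ is of class $\C^{k,\alpha}$ at $x$ for every curve $C\subset X$ through $x$.
\end{definition}

If a semialgebraic function is of class $\C^k$ on curves, then each curve has such an exponent $\alpha$ (Proposition~\ref{prop-gain}). Uniformity asks only that $\alpha$ be independent of the curve. No bound on norms is imposed.

Here is our main result.

\begin{theorem}\label{th-main}
Let $W\subset X(\R)$ be open or semialgebraic. There is an integer $D=D(X,W)$ with the following property. If $\SC$ is one of the classes $\C^0$, $\C^{k,\alpha}$, $\C^\infty$, $\C^\omega$, regular, then these conditions on a function $f\colon W\to\R$ are equivalent:
\begin{conditions}
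\item $f$ is of class $\SC$ and hereditarily rational.
\item $f$ is of class $\SC$ on curves, and $f|_{W\cap C}$ is rational for every irreducible curve $C\subset X$ of degree at most $D$.
\end{conditions}
The same holds for $\SC=\C^k$, $1\le k<\infty$, if in {\rm(b)} we require $f$ to be uniformly of class $\C^k$ on curves.
\end{theorem}

The case $\SC=\C^0$ already sharpens \cite[Theorem~1.7]{KKK}. In the first half of (b) one cannot bound the degree, and in general one cannot dispense with reducible curves.

\begin{example}
Let $N>D(D+1)$. Define $f\colon\R^2\to\R$ by $f(0,0)=0$ and
\[
f(x,y)=\frac{x^{2N}}{x^{2N}+(y-x^{D+1})^2}\quad\text{elsewhere.}
\]
By B\'ezout's theorem, $y-x^{D+1}$ has order less than $N$ on each branch of a curve of degree at most $D$. Hence $f$ is continuous on these curves. It is discontinuous on $y=x^{D+1}$.

On the curve $xy(x-y)=0$, consider the function equal to $x$ on the diagonal and to $0$ on the axes. It is regular on each of the three lines, but it is not of class $\C^1$.
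\end{example}

On smooth sets we can say more.

\begin{definition}
Let $Y\subset\AB^n$ be irreducible of dimension $d\ge1$. A \emph{grid} on $Y$ is a finite morphism $\pi=(z_1,\dots,z_d)\colon Y\to\AB^d$, given by linear forms, which is \'etale over the complement of a hypersurface $B$ whose equation is monic in $z_1$. A \emph{grid arc} is a smooth algebraic arc in $Y(\R)$ on which all the $z_i$ but one are constant.
\end{definition}

Any linear Noether normalization becomes a grid after a general linear change of coordinates in $\AB^d$.

\begin{theorem}\label{th-smooth}
Let $X$ be an irreducible variety with a grid, and let $U\subset X(\R)$ be a smooth open subset. For each class $\SC$ of Definition~\ref{def-class}, including $\C^k$, these conditions on $f\colon U\to\R$ are equivalent:
\begin{conditions}
\item $f$ is of class $\SC$ and hereditarily rational.
\item $f$ is of class $\SC$ on irreducible curves, and rational on those of degree at most $\deg X$.
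\end{conditions}
If $U$ is connected, they are also equivalent to:
\begin{conditions}[start=3]
\item $f$ is of class $\SC$ on irreducible curves, and rational on every grid arc contained in $U$.
\end{conditions}
\end{theorem}

The functions $e^{z_i}$ show that none of the $d$ directions can be omitted in (c). The choice of the families also matters, since two arbitrary pencils on a surface need not detect rationality \cite[Example~5.4]{KKK}.

A function on an algebraic subset of $\R^n$ is \emph{$k$-regulous} if it is the restriction of a rational function of class $\C^k$ on $\R^n$ \cite{FHMM}. One would like to recognize such functions on curves, with no uniformity assumption. On singular varieties this fails in a strong sense.

\begin{theorem}\label{th-counter}
Let $k\ge1$ and $d\ge2$ be integers. There are a variety $X$ of pure dimension $d$ and a continuous hereditarily rational function $f\colon X(\R)\to\R$ which is not of class $\C^k$, although $f|_{Z(\R)}$ is $k$-regulous for every closed subvariety $Z\subset X$ with $\dim Z<d$.
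\end{theorem}

In particular, uniformity cannot be dropped from the last assertion of Theorem~\ref{th-main}.

\begin{corollary}\label{cor-regulous}
For $0\le k\le\infty$, consider the statement: a function on $X(\R)$ is $k$-regulous whenever its restriction to every curve is $k$-regulous. It is true for every $k$ if $X$ is smooth and irreducible. It is true for every $X$ if and only if $k=0$ or $k=\infty$.
\end{corollary}

The closest earlier results beyond continuity concern nonsingular spaces. Bilski, Bochnak and Kucharz \cite{BBK} showed that regularity on a nonsingular real algebraic set can be checked on curves, and even on curves with very mild singularities. For analyticity on manifolds see Koll\'ar \cite{Ko} and the work of Kucharz and Kurdyka cited there. Boman's theorem \cite{Bo} is the classical test of differentiability by parametrized smooth curves. Rationality along coordinate lines in $\R^n$ is treated in \cite[Corollary~5.2]{KKK}, and Theorem~\ref{th-grid} below gives such a test on every irreducible variety. We use \cite[Theorem~1.7]{KKK} in our proofs. Our main analytic tool is Fefferman's finiteness principle \cite{F1,F2}. Corollary~\ref{cor-regulous} also relies on the extension theorems of Koll\'ar and Nowak \cite{KN} and of Banecki \cite{Ba}; its case $k=0$ was known.

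Section~\ref{sec-grid} deals with rationality. Section~\ref{sec-finite} treats the classes $\C^{k,\alpha}$ and $\C^k$. In Section~\ref{sec-regular} we turn to analytic and regular functions and finish the proofs of Theorems~\ref{th-main} and~\ref{th-smooth}. Section~\ref{sec-regulous} contains the proofs of Theorem~\ref{th-counter} and Corollary~\ref{cor-regulous}, and shows that the extensions provided by Theorem~\ref{th-main} cannot always be chosen rational.

We freely use basic semialgebraic geometry \cite{BCR}, in particular curve selection and the fact that a positive semialgebraic function of $t>0$ exceeds a power of $t$ for small $t$. Bertini's theorem is used in the following form \cite[\S I.6]{Jo}. Under a quasi-finite morphism from a geometrically integral real variety of dimension $e\geq 2$ to a projective space, the preimage of a general real linear subspace of codimension $e-1$ is reduced, irreducible and of dimension $1$.

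\section{Functions rational on grid arcs}\label{sec-grid}

\subsection{Connected smooth sets}

Fix an irreducible variety $Y$ of dimension $d\ge1$ with a grid $\pi$. The key result of this section is the following.

\begin{theorem}\label{th-grid}
Let $U\subset Y(\R)$ be a nonempty connected smooth open subset, and let $f\colon U\to\R$ be regular on every grid arc contained in $U$. Then $f$ is rational. More precisely, there is a rational function $R$ on $Y$ such that $bf=a$ on $U\setminus\pi^{-1}(B)$ whenever $R=a/b$ with $a,b\in\R[Y]$.
\end{theorem}

A \emph{box} is an open subset of $Y(\R)\setminus\pi^{-1}(B)$ which $\pi$ maps homeomorphically onto a product of nonempty open intervals. On a box, $\pi$ is a Nash chart, and the open segments parallel to the axes are grid arcs. We begin with Nash functions.

\begin{lemma}\label{lem-nash}
A Nash function $f$ on a box is rational if it is regular on the grid arcs of the box.
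\end{lemma}

\begin{proof}
The Zariski closure $Y'\subset Y\times\AB^1$ of the graph of $f$ is geometrically irreducible of dimension $d$. Set
\[
K=\CB(Y),\qquad L=\CB(Y'),\qquad K_i=\CB(z_j: j\ne i),
\]
and let $L_i$ be the algebraic closure of $K_i$ in $L$. Let $Z_i$ be the normalization of $\AB^{d-1}_\CB$ in $L_i$. We have to prove that $L=K$.

We first show that
\begin{equation}\label{eq-const}
L=KL_i\quad\text{for } i=1,\dots,d.
\end{equation}
Put $e=[L:KL_i]$. The inclusion $L_i\subset L$ defines a morphism from a dense open subset $Y''\subset Y'_\CB$ to $Z_i$. As $L_i$ is algebraically closed in $L$, we may shrink $Y''$ so that each nonempty fiber is an irreducible curve which projects $e$-to-$1$ onto its image in $Y_\CB$. The graph of $f$ is Zariski dense, so it contains a point of $Y''$. Near this point, the graph of $f$ over the grid arc in the $i$th direction lies in a single fiber, because $Z_i\to\AB^{d-1}_\CB$ is finite. Since $f$ is regular on that arc, the fiber projects birationally onto its image. Hence $e=1$.

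Let $h\in\CB[z_1,\dots,z_d]$ be irreducible and let $v$ be a valuation of $L$ extending the $h$-adic valuation. Some variable $z_i$ occurs in $h$, and then $v$ is trivial on $K_i$. By \eqref{eq-const}, $L$ is generated over $K$ by a root of a monic separable polynomial over $K_i$. Its coefficients are $v$-integral and its discriminant is a unit. Therefore $L/K$ is unramified at $v$.

Suppose now that $z_1$ does not occur in $h$. Then $\{h=0\}\not\subset B$, so $K/\CB(z_1,\dots,z_d)$ is unramified at $v$ as well. It follows that the subextension $L_1(z_1)/K_1(z_1)$ of $L/\CB(z_1,\dots,z_d)$ is unramified over every such $h$. This means that $Z_1\to\AB^{d-1}_\CB$ is unramified in codimension $1$. By purity of the branch locus it is \'etale, and it is an isomorphism because $\CB^{d-1}$ is simply connected. Thus $L_1=K_1$, and \eqref{eq-const} gives $L=K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-grid}]
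Set $U^0=U\setminus\pi^{-1}(B)$. A function on an open subset of $\R^d$ which is Nash in each variable separately is Nash on some nonempty open subset \cite[Corollary~2.10]{KKK}. By Lemma~\ref{lem-nash}, each connected component of $U^0$ therefore contains a box on which $f$ is Nash and coincides with a rational function $R$.

Write $R=a/b$ in any way. On each box in $U^0$, the function $bf-a$ is analytic in each variable separately. If it vanishes on a nonempty open subset of the box, then it vanishes on the box. Hence $bf=a$ on the whole component. For $y\in U^0$, denote by $R_y$ the rational function attached in this way to the component of $y$. It remains to show that $R_y$ is independent of $y$.

Let $\Sigma$ be the critical locus of $z'=(z_2,\dots,z_d)$ on the smooth part of $Y$. It lies in $\pi^{-1}(B)$, which is finite over $\AB^{d-1}$. By generic smoothness, $z'(\Sigma)$ is not dense. Thus $\Sigma$ has codimension at least $2$, and $U\setminus\Sigma$ is connected.

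Around any point of $U\setminus\Sigma$ choose an analytic chart $(w,z')$ onto a product of intervals. Its $w$-segments are grid arcs, and each meets $\pi^{-1}(B)$ in a finite set. If $y\in U^0$ lies in the chart and $R_y=a/b$, then $bf=a$ on all $w$-segments passing near $y$. So, within the chart, $R_y$ is a locally constant function of $z'(y)$, and hence is constant. Connectedness of $U\setminus\Sigma$ finishes the proof.
\end{proof}

\subsection{Open and semialgebraic sets}

\begin{lemma}\label{lem-cont}
Let $V\subset Y(\R)$ be a smooth open subset. If $f\colon V\to\R$ is rational, and continuous on irreducible curves, then it is continuous and hereditarily rational.
\end{lemma}

\begin{proof}
The function $f$ is regular on the dense set $V\setminus Z$ for some proper subvariety $Z$. Let $x\in V$ and $\eps>0$. The set $\{y\in V\setminus Z:|f(y)-f(x)|\ge\eps\}$ is semialgebraic near $x$. If $x$ were in its closure, Nash curve selection would give an irreducible curve on which $f$ is discontinuous. So at every $x\in V$ the limit of $f|_{V\setminus Z}$ is $f(x)$, which implies that $f$ is continuous. A continuous rational function on a smooth open set is hereditarily rational \cite[Proposition~8]{KN}, \cite[Proposition~4.2]{KKK}.
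\end{proof}

Let $W\subset X(\R)$ be open or semialgebraic. Partition $X$ into finitely many smooth irreducible locally closed subvarieties $T_i$ such that $V_i=W\cap T_i$ is open in $T_i(\R)$. For open $W$, any smooth stratification will do. For semialgebraic $W$, use induction on the dimension, removing at each step the singular locus and the Zariski closure of the boundary of $W$ in the smooth real locus. We call the nonempty $V_i$ the \emph{strata} of $W$. Let $Y_i$ be the closure of $T_i$, so that $V_i$ is a smooth open subset of $Y_i(\R)$, and set
\[
D=\max\{\deg Y_i: V_i\ne\varnothing\}.
\]

\begin{proposition}\label{prop-rat}
If $f\colon W\to\R$ is continuous on irreducible curves, and rational on those of degree at most $D$, then it is continuous and hereditarily rational.
\end{proposition}

\begin{proof}
We claim that $f$ is rational on each stratum $V=V_i$. This is clear if $Y=Y_i$ has dimension at most $1$. Otherwise choose a grid $\pi$ on $Y$. For each line $\ell\subset\AB^d$, the components of $\pi^{-1}(\ell)$ have degree at most $D$. So $f$ is continuous and rational, hence regular, on every grid arc in $V$. Theorem~\ref{th-grid} attaches a rational function to each connected component of $V$.

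We compare these as in \cite[Lemma~3.2]{KKK}. Suppose that two components carry different functions $R'$ and $R''$. Choose a box in each of the two components on which $R'$ and $R''$ are regular and nowhere equal. By Bertini's theorem, some real line $\ell$ meets the images of both boxes and has irreducible preimage $C$. The rational function $f|_{W\cap C}$ agrees with each of $R'$ and $R''$ at infinitely many points. Thus $R'=R''$ on $C$, a contradiction. This proves the claim.

By Lemma~\ref{lem-cont}, $f$ is hereditarily rational on each stratum. An irreducible curve lies, up to a finite set, in a single $T_i$. Hence $f$ is curve-rational, and \cite[Theorem~1.7]{KKK} applies.
\end{proof}

\section{Finite smoothness}\label{sec-finite}

In this section and the next, $W\subset X(\R)$ is open or semialgebraic and $f\colon W\to\R$ is continuous and hereditarily rational. Choose strata $V_1,\dots,V_s$ whose union is dense in $W$. A \emph{test curve} is a curve in $X$ with at most $s$ irreducible components.

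The questions of this section are local at a point $x\in W$. After intersecting with a small open ball around $x$, we may assume that $W$ and the $V_i$ are bounded and semialgebraic. Then $f$ is semialgebraic \cite[Theorem~1.11]{KKK}.

\subsection{Test curves}

By a \emph{path to $x$} we mean a continuous semialgebraic map $\gamma\colon(0,\eps)\to W$ which tends to $x$ as $t\to0$. All estimates along paths refer to $t\to0$.

\begin{lemma}\label{lem-test}
Let $\gamma_1,\dots,\gamma_r$ be paths to $x$ and let $N\geq 1$. There is a test curve $C$ through $x$ with the following property. If $F$ is of class $\C^{0,\alpha}$ near $x$ in $\R^n$ and agrees with $f$ on $W\cap C$ near $x$, then
\[
(f-F)(\gamma_j(t))=O(t^{\alpha N})\quad\text{for } j=1,\dots,r.
\]
\end{lemma}

\begin{proof}
Since $f$ is continuous and semialgebraic, there is $N_1\ge N$ such that, for small $t$, the conditions $y\in W$ and $|y-\gamma_j(t)|\le t^{N_1}$ imply $|f(y)-f(\gamma_j(t))|\le t^N$. It is therefore enough to find, for arbitrarily large integers $N$, a test curve $C$ with
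\begin{equation}\label{eq-dist}
\operatorname{dist}(\gamma_j(t),W\cap C)=O(t^N)\quad\text{for all } j.
\end{equation}
By density and semialgebraic choice, we can move each $\gamma_j$ by $O(t^N)$ into one of $V_1,\dots,V_s$. We treat the strata separately. So assume that all paths lie in one stratum $V$, with Zariski closure $Y$ of dimension $d$; we look for an irreducible $C$. If $d=0$, take $C=Y$.

Let $d\ge1$. After substituting a power of $t$ for $t$, the $\gamma_j$ are analytic at $0$. They lift to analytic arcs $\tilde\gamma_j$ on a resolution $\tilde Y\to Y$ which is projective and an isomorphism over the smooth locus. Replace $\tilde Y$ by an affine open subset containing its real points. Put $Z=\tilde Y\times\AB^1$, with last coordinate $\tau$, and set
\[
\delta_j(t)=(\tilde\gamma_j(t),\,j+t),\qquad I=\{h\in\R[Z]: h(\delta_j(t))=O(t^N)\text{ for all } j\}.
\]
Let $H\subset I$ be the span of a finite set of generators of the ideal $I$ and of their products with the affine coordinates. The base points of $H$ are the $\delta_j(0)$, and $H$ embeds their complement in a projective space.

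By Hermite interpolation, every element of $\R[Z]$ is congruent modulo $I$ to a polynomial in $\tau$. Hence, for general $h_1,\dots,h_d\in H$, the map $(h_1,\dots,h_d,\tau)$ is a chart at each $\delta_j(0)$. The common zero set $\tilde C$ of the $h_i$ is thus smooth of dimension $1$ at these points. By Bertini's theorem it is an irreducible curve. The point of $\tilde C(\R)$ with coordinates $(0,\dots,0,j+t)$ in the $j$th chart is within $O(t^N)$ of $\delta_j(t)$. Its image in $Y(\R)$ is within $O(t^N)$ of $\gamma_j(t)$. For large $N$ this image lies in $V$, since the distance from $\gamma_j(t)$ to $Y(\R)\setminus V$ exceeds a fixed power of $t$. So the closure $C$ of the image of $\tilde C$ in $Y$ satisfies \eqref{eq-dist}.
\end{proof}

\subsection{H\"older classes}

Fix $k\ge0$. Let $S=(x_1,\dots,x_r)\in W^r$ and $d_{ij}=|x_i-x_j|$. A \emph{field} on $S$ is a tuple $P=(P_1,\dots,P_r)$ of polynomials on $\R^n$ of degree at most $k$ such that $P_i(x_i)=f(x_i)$, and $P_i=P_j$ if $x_i=x_j$. Set
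\[
|P|=\max_{i,\ |\beta|\le k}|\partial^\beta P_i(x_i)|,\qquad
e_{ij}(P)=\max_{|\beta|\le k}\frac{|\partial^\beta(P_i-P_j)(x_i)|}{d_{ij}^{\,k-|\beta|}},
\]
with $e_{ij}(P)=0$ if $d_{ij}=0$. For $0<\alpha\le1$, let $\nu_\alpha(S)$ be the infimum of all $M$ such that some field on $S$ satisfies $|P|\le M$ and $e_{ij}(P)\le Md_{ij}^\alpha$ for all $i,j$.

Combined with Whitney's extension theorem for finite sets, Fefferman's finiteness principle reads as follows. See \cite{F1} for $\alpha=1$ and \cite{F2} in general; the case $k=0$ is classical. It holds for arbitrary sets and functions.

\begin{theorem}\label{th-fef}
There is $r=r(k,n)$ such that, if $E\subset W$ and $\nu_\alpha$ is bounded on $E^r$, then $f|_E$ extends to a function of class $\C^{k,\alpha}$ on $\R^n$. \qed
\end{theorem}

From now on $r$ has this value.

\begin{proposition}\label{prop-holder}
If $f|_{W\cap C}$ is of class $\C^{k,\alpha}$ at $x$ for every test curve $C$ through $x$, then $f$ is of class $\C^{k,\alpha}$ at $x$.
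\end{proposition}

\begin{proof}
By Theorem~\ref{th-fef}, it suffices to bound $\nu_\alpha$ near $\mathbf x=(x,\dots,x)$. Suppose that it is unbounded on every neighborhood of $\mathbf x$.

Assume first that $\alpha$ is rational. Then $\nu_\alpha$ is semialgebraic. Curve selection gives a tuple $S(t)=(\gamma_1(t),\dots,\gamma_r(t))$ of paths to $x$ with $\nu_\alpha(S(t))\to\infty$. There is $c>0$ such that, for small $t$, each $d_{ij}$ is either $0$ or at least $t^c$. By Lemma~\ref{lem-test} and the hypothesis, some function $F$ of class $\C^{k,\alpha}$ near $x$ satisfies $(f-F)(\gamma_i(t))=O(t^{c(k+1)})$ for all $i$. Let $P_i$ be the Taylor polynomial of degree $k$ of $F$ at $\gamma_i(t)$, plus the constant $(f-F)(\gamma_i(t))$. This is a field on $S(t)$ with $|P|=O(1)$. For $d_{ij}\ne0$, Taylor's formula gives
\[
e_{ij}(P)=O\bigl(d_{ij}^\alpha+t^{c(k+1)}d_{ij}^{-k}\bigr)=O(d_{ij}^\alpha).
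\]
So $\nu_\alpha(S(t))$ is bounded, a contradiction.

Now let $\alpha$ be irrational. The real field with the power functions is o-minimal, and each nonzero one-variable germ definable in it is asymptotic to a multiple of a power \cite{Mi}. Curve selection in this structure gives $S(t)\to\mathbf x$ and $c>0$ such that $\nu_\alpha(S(t))\ge t^{-c}$ and each nonzero $d_{ij}$ is at least $t^{1/c}$. Choose a rational $\alpha'\in(0,\alpha)$ with $\alpha-\alpha'<c^2$. Then
\[
\nu_{\alpha'}(S(t))\ge t^{(\alpha-\alpha')/c}\,\nu_\alpha(S(t))\longrightarrow\infty.
\]
The hypothesis holds for $\alpha'$ too, so this contradicts the rational case.
\end{proof}

\subsection{The classes $\C^k$}

We next prove that the uniformity condition of Theorem~\ref{th-main} is necessary. Only the semialgebraicity of $f$ is used.

\begin{proposition}\label{prop-gain}
If $f$ is of class $\C^k$ at $x$, where $k\ge1$, then it is of class $\C^{k,\alpha}$ at $x$ for some $\alpha>0$.
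\end{proposition}

\begin{proof}
Shrinking $W$, we may assume that $f$ extends to a compactly supported $\C^k$ function on $\R^n$. For $S\in W^r$, list the $l=r^2$ pairs $(i,j)$ by decreasing distance, breaking ties lexicographically. Write $d_1\ge\dots\ge d_l$ and $e_1(P),\dots,e_l(P)$ for the corresponding numbers. By Taylor's formula there are a constant $M$ and a function $\omega$, with $\omega(\delta)\to0$ as $\delta\to0$, such that each $S$ carries a field with $|P|\le M$ and $e_j(P)\le\min(M,\omega(d_j))$ for all $j$.

For positive $\eps_j,\delta_j$, let $\Psi_l(\eps_1,\delta_1,\dots,\eps_l,\delta_l)$ be the following statement:
\begin{quote}
every $S\in W^r$ carries a field $P$ with $|P|\le M$ such that, for all $j$, we have $e_j(P)\le M$, and $e_j(P)\le\eps_j$ if $d_j\le\delta_j$.
\end{quote}
Define $\Psi_{j-1}$ to be the statement $\forall\eps_j>0\ \exists\delta_j>0\ \Psi_j$. Each $\Psi_j$ is a semialgebraic condition on its $2j$ arguments. It is preserved when the $\eps_i$ increase and the $\delta_i$ decrease. The existence of $\omega$ shows that $\Psi_0$ is true.

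We prove by induction on $j$ that there are $c>0$ and $N\ge1$ for which
\begin{equation}\label{eq-psi}
\Psi_j(\eps_1,c\eps_1^N,\dots,\eps_j,c\eps_j^N)\quad\text{holds whenever } 1\ge\eps_1\ge\dots\ge\eps_j>0.
\end{equation}
Assume this for some $j<l$, and put $c'=2^{-N}c$. Fix $\eps\in(0,1]$. Given $1\ge\eps_1\ge\dots\ge\eps_j\ge\eps$, round each $\eps_i$ down to a power of $1/2$. Only finitely many rounded tuples occur. Apply \eqref{eq-psi} and the definition of $\Psi_j$ to each of them, and then use monotonicity. We obtain a single $\delta\in(0,1]$ such that
\[
\Psi_{j+1}(\eps_1,c'\eps_1^N,\dots,\eps_j,c'\eps_j^N,\eps,\delta)\quad\text{holds whenever } 1\ge\eps_1\ge\dots\ge\eps_j\ge\eps.
\]
The supremum of these $\delta$ is a positive nondecreasing semialgebraic function of $\eps\in(0,1]$. So it exceeds $c''\eps^{N''}$ for some $c''>0$ and $N''$. This gives \eqref{eq-psi} for $j+1$, with the constants $\min(c',c'')$ and $\max(N,N'')$.

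Now let $S\in W^r$. Apply \eqref{eq-psi} for $j=l$ with $\eps_i=\min(1,(d_i/c)^{1/N})$ if $d_i>0$, and with a common sufficiently small value of $\eps_i$ if $d_i=0$. We get a field with $|P|\le M$ and $e_i(P)\le\max(1,M)(d_i/c)^{1/N}$ for all $i$. Hence $\nu_{1/N}$ is bounded, and Theorem~\ref{th-fef} applies.
\end{proof}

On smooth sets uniformity need not be assumed.

\begin{proposition}\label{prop-ck}
Let $X$ be irreducible, let $W$ be a smooth open subset of $X(\R)$, and let $1\le k<\infty$. If $f$ is of class $\C^k$ on irreducible curves, then it is of class $\C^k$.
\end{proposition}

\begin{proof}
We can take $s=1$, so that test curves are irreducible. By means of a Nash chart, regard $f$ as a function on an open cube $Q\subset\R^d$. It is analytic outside a nowhere dense algebraic set $Z$. Fix $y\in Q$ and a multi-index $\beta$ with $|\beta|\le k$. Let $\Delta_h^\beta$ be the forward difference operator of order $\beta$ and step $h$.

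Let $\gamma_1,\gamma_2$ be paths to $y$ in $Q\setminus Z$. For fixed $t$, the quotient $h^{-|\beta|}\Delta^\beta_hf(\gamma_i(t))$ tends to $\partial^\beta f(\gamma_i(t))$ as $h\to0$. By semialgebraicity there is a positive integer $L$ such that the error is at most $t$ when $h=t^L$ and $t$ is small. Apply Lemma~\ref{lem-test}, with $N>kL$, to the paths $\gamma_i(t)+t^L\mu$, where $\mu$ runs over the multi-indices with $\mu\le\beta$. We obtain a $\C^k$ function $F$ near $y$ with $f-F=o(h^k)$ along all these paths. Consequently
\[
\partial^\beta f(\gamma_i(t))=h^{-|\beta|}\Delta_h^\beta F(\gamma_i(t))+o(1)\longrightarrow\partial^\beta F(y)\quad\text{for } i=1,2.
\]
Thus $\partial^\beta f$ has the same finite limit along any two paths to $y$ in $Q\setminus Z$. By curve selection it has a limit at $y$. So it extends to a continuous function $g_\beta$ on $Q$, and $g_0=f$.

Let $|\beta|<k$ and let $\mathbf e_i$ be a standard basis vector. The identity
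\[
g_\beta(y+h\mathbf e_i)-g_\beta(y)=\int_0^h g_{\beta+\mathbf e_i}(y+t\mathbf e_i)\,dt
\]
holds for segments which meet $Z$ in a finite set. By continuity it holds for all segments in $Q$ parallel to $\mathbf e_i$. Hence $f$ is of class $\C^k$ on $Q$. Composing with a local retraction of $\R^n$ onto $W$ gives a local $\C^k$ extension.
\end{proof}

\section{Analytic and regular functions}\label{sec-regular}

We take $x$ to be the origin. Since $f$ is continuous and hereditarily rational, there are polynomials $a_i,b_i$, with $b_i$ not identically zero on $Y_i$, such that
\[
b_if=a_i\quad\text{on } V_i\qquad(i=1,\dots,s).
\]
The union of the sets $V_i\cap\{b_i\ne0\}$ is dense in $W$. We shall solve the equations $b_ig=a_i$ to every finite order and then use the next observation.

\begin{lemma}\label{lem-krull}
Let $(\OC,\mf)$ be a Noetherian local ring with ideals $J_1,\dots,J_s$ and elements $a_i,b_i$. Suppose that for each $N$ some $g\in\OC$ satisfies $b_ig-a_i\in J_i+\mf^N$ for all $i$. Then some $g\in\OC$ satisfies $b_ig-a_i\in J_i$ for all $i$.
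\end{lemma}

\begin{proof}
Apply Krull's intersection theorem to the class of $(a_i)$ in the cokernel of the map $\OC\to\bigoplus_i\OC/J_i$, $g\mapsto(b_ig)$.
\end{proof}

\subsection{Analyticity}

Let $\OC$ be the ring of analytic germs at $0\in\R^n$, with maximal ideal $\mf$. We recall the Chevalley estimate for a semialgebraic set $V\subset\R^n$, with $J\subset\OC$ the ideal of germs vanishing on $V$:
\begin{equation}\label{eq-chev}
\text{for each $N$ there is $k$ such that every $h\in\OC$ which is $O(|y|^{k+1})$ on $V$ lies in $J+\mf^N$.}
\end{equation}
Indeed, the formal series whose Taylor polynomial of degree $k$ is $O(|y|^{k+1})$ on $V$ form a decreasing sequence of ideals. Their intersection is the formal local ideal of the closure of $V$. For semialgebraic sets this ideal is generated by $J$, by Gabrielov's theorem; see \cite{Ga,BM}. Chevalley's lemma on decreasing sequences of ideals in a complete local ring now gives \eqref{eq-chev}.

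\begin{proposition}\label{prop-an}
If $f|_{W\cap C}$ is of class $\C^\infty$ at $0$ for every test curve $C$ through $0$, then $f$ is of class $\C^\omega$ at $0$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop-holder}, $f$ is of class $\C^{k,1}$ at $0$ for every $k$. So there are polynomials $g_k$ with $f-g_k=O(|y|^{k+1})$ on $W$. Then $b_ig_k-a_i=O(|y|^{k+1})$ on $V_i$. Let $J_i\subset\OC$ be the ideal of germs vanishing on $V_i$. By \eqref{eq-chev} and Lemma~\ref{lem-krull}, some $g\in\OC$ satisfies $b_ig=a_i$ on $V_i$ near $0$ for all $i$. By density and continuity, $g=f$ on $W$ near $0$.
\end{proof}

\subsection{Regularity}

Regularity also depends on branches of $X$ which are not visible on $W$ near the origin. To reach them we use curves containing a large infinitesimal neighborhood of the origin. On nonsingular surfaces, curves of high multiplicity play a similar role in \cite{BBK}. In this subsection $W$ is not shrunk, and $\mf$ is the ideal of polynomials vanishing at $0$.

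\begin{lemma}\label{lem-fat}
Let $Y\subset\AB^n$ be an irreducible variety containing $0$, and let $V\subset Y(\R)$ be a nonempty smooth open subset. For each $N\geq 1$ there is an irreducible curve $C\subset Y$ such that $C\cap V$ is Zariski dense in $C$ and $I(C)\subset I(Y)+\mf^N$.
\end{lemma}

\begin{proof}
If $d=\dim Y\le1$, take $C=Y$. Otherwise choose a grid $\pi=(z_1,\dots,z_d)$. The domain $A=\R[Y]$ is finite over $P=\R[z_1,\dots,z_d]$. Hence there are a free $P$-submodule $A_0\subset A$ and a nonzero $\delta\in P$ with $\delta A\subset A_0$. By the Artin--Rees lemma we can choose $L\geq 1$ so that, for $g\in A$,
\begin{equation}\label{eq-ar}
\delta g\in\mf^LA\quad\text{implies}\quad g\in\mf^NA.
\end{equation}

Let $H\subset P$ be spanned by the monomials of degrees $L$ and $L+1$. This linear system embeds $\AB^d\setminus\{0\}$ in a projective space. A general tuple $h=(h_1,\dots,h_{d-1})$ in $H$ defines a complete intersection curve in $\AB^d$. By Bertini's theorem it cuts out a reduced irreducible curve on $Y\setminus\pi^{-1}(0)$. Let $C$ be the closure of the latter curve. The tuples which vanish with independent differentials at some point of $V\setminus\pi^{-1}(0)$ form a nonempty Euclidean open set. So we may assume that $C\cap V$ is infinite.

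Let $g\in A$ vanish on $C$. Its class in $A/(h)A$ is supported on $\pi^{-1}(0)$, so it is killed by a power of $\mathfrak n=(z_1,\dots,z_d)$. The same power kills the class of $\delta g$ in $A_0/(h)A_0$. This module is free over the one-dimensional Cohen--Macaulay ring $P/(h)$, and so has no $\mathfrak n$-torsion. Therefore $\delta g\in(h)A_0\subset\mf^LA$, and \eqref{eq-ar} completes the proof.
\end{proof}

\begin{proposition}\label{prop-reg}
If $f|_{W\cap C}$ is regular at $0$ for every test curve $C$ through $0$, then $f$ is regular at $0$.
\end{proposition}

\begin{proof}
Let now $\OC$ be the local ring of $\AB^n$ at $0$, and let $J_i=I(Y_i)\OC$. Fix $N\geq1$. For each $i\le s$ with $0\in Y_i$, choose $C_i\subset Y_i$ by Lemma~\ref{lem-fat}, applied to $V_i$. The union $C$ of the $C_i$ is a test curve through $0$. By hypothesis there is $g=p/q\in\OC$, with $q(0)\ne0$, such that $f=g$ on $W\cap C\cap\{q\ne0\}$. The polynomial $q(b_ip-a_iq)$ vanishes on $C_i\cap V_i$, hence on $C_i$. It follows that $b_ig-a_i\in J_i+\mf^N\OC$. This also holds when $0\notin Y_i$, since then $J_i=\OC$.

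By Lemma~\ref{lem-krull}, some $g=p/q\in\OC$ satisfies $b_ig-a_i\in J_i$ for all $i\le s$. Multiplying $p$ and $q$ by a polynomial which does not vanish at $0$, we arrange that $b_ip-a_iq\in I(Y_i)$. Then $qf=p$ on a dense subset of $W$, and hence on $W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-main}]
Take $D$ as in Section~\ref{sec-grid}. Restricting to curves shows that (a) implies (b); for $\C^k$ we also use Proposition~\ref{prop-gain}.

Assume (b). By Proposition~\ref{prop-rat}, $f$ is continuous and hereditarily rational. Proposition~\ref{prop-holder} settles the classes $\C^{k,\alpha}$, and also $\C^k$ under the uniformity assumption. Proposition~\ref{prop-an} settles $\C^\infty$ and $\C^\omega$, and Proposition~\ref{prop-reg} settles regularity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-smooth}]
Condition (a) implies (b) and (c). For the converses, take $U$ as the only stratum. Then $D=\deg X$ and test curves are irreducible. The function $f$ is continuous and hereditarily rational, by Proposition~\ref{prop-rat} in case (b), and by Theorem~\ref{th-grid} and Lemma~\ref{lem-cont} in case (c). Now apply Proposition~\ref{prop-holder}, \ref{prop-ck}, \ref{prop-an} or~\ref{prop-reg}, according to the class.
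\end{proof}

\begin{remark}
The proof of Theorem~\ref{th-main} checks smoothness only on test curves. In particular, irreducible curves suffice if $X$ is irreducible and some smooth open subset of $X(\R)$ is a dense subset of $W$.
\end{remark}

\section{Regulous functions on singular varieties}\label{sec-regulous}

\subsection{Failure of tests of bounded dimension}

The obstruction constructed below appears only after $d$ successive passages to the limit. Iterated limits of this kind are familiar from Glaeser refinements; compare \cite{KZ}.

\begin{proof}[Proof of Theorem~\ref{th-counter}]
Put $m=d-1$. On $\AB^{2d+1}$ use the coordinates $t=(t_0,\dots,t_m)$, $y=(y_0,\dots,y_m)$ and $u$, and set $v(t)=(1,\,t_1,\,t_1t_2,\,\dots,\,t_1\cdots t_m)$. Let $X$ be the union of the $d$-dimensional varieties
\begin{align*}
M_{ab}&=\{u=at_0,\ y=bt_0v(t)\},&&a\in\{0,\dots,k-1\},\ b\in\{0,1\},\\
N_j&=\Bigl\{t_j=0,\ y_i=0\text{ for } i\ne j,\ \prod_{c=0}^k(y_j-cu)=0\Bigr\},&&j\in\{0,\dots,m\}.
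\end{align*}
Define $f=u^{k-1}y_m$ on $N_m$, and $f=0$ on the other pieces. The coordinate $y_m$ vanishes wherever $N_m$ meets another piece. So $f$ is well defined, continuous and hereditarily rational.

\medskip
\emph{The function $f$ is not of class $\C^k$ at the origin.} Suppose that $G(t,y,u)$ is a local $\C^k$ extension. Consider the continuous functions $\varphi_j(t)=\partial_u^{k-1}\partial_{y_j}G(t,0,0)$. A $\C^k$ function of two variables which vanishes on $k+1$ lines through the origin has zero $k$-jet there. Hence
\begin{equation}\label{eq-phi}
\varphi_j=0\ \text{ on }\{t_j=0\}\ \text{ for } j<m,\qquad \varphi_m(0)=(k-1)!.
\end{equation}
At the point $(t,0,0)$, take the finite difference of $G$ with $k-1$ steps $t_0$ in the variable $u$ and one step $t_0v(t)$ in the variables $y$. It involves only values on the $M_{ab}$, so it is zero. Dividing by $t_0^k$ and letting $t_0\to0$, we get
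\[
\varphi_0+t_1\varphi_1+t_1t_2\varphi_2+\dots+t_1\cdots t_m\varphi_m=0\quad\text{on }\{t_0=0\}.
\]
The first term vanishes by \eqref{eq-phi}. By continuity we may cancel $t_1$ and then set $t_1=0$, which removes $\varphi_1$. Continuing in this way, we reach $\varphi_m=0$ on $\{t_0=\dots=t_{m-1}=0\}$. This contradicts \eqref{eq-phi}.

\medskip
\emph{Construction of an extension from $Z$.} Let $\dim Z<d$. Some nonzero polynomial $p\in\R[t]$ vanishes on $Z$. Let $p_0$ be $p$ with all factors $t_0$ removed. For $j\ge1$, let $p_j\in\R[t_j,\dots,t_m]$ be $p_{j-1}|_{t_{j-1}=0}$ with all factors $t_j$ removed. These polynomials are nonzero, and $p_m(0)\ne0$. Set
\[
\rho=(u^2+|y|^2)^{1/2},\qquad E=\prod_{a,b}\bigl((u-at_0)^2+|y-bt_0v(t)|^2\bigr),
\]
\[
\psi_0=\frac{t_0^{4k}}{t_0^{4k}+p_0^{4k}+E},\qquad \psi_j=\frac{t_j^2}{t_j^2+p_j^2+\rho^2}\quad(1\le j\le m).
\]
The numerator and denominator of $\psi_j$ are forms of the same degree in $t_j,p_j,u,y$, with polynomial coefficients. On bounded sets, the denominator is comparable to the corresponding power of $|t_j|+|p_j|+\rho$. For $j=0$ this holds because each of the $2k$ factors of $E$ is comparable to $\rho^2$ when $\rho$ exceeds a large multiple of $|t_0|$. Thus $\psi_j$ is regular outside $\Sigma_j=\{t_j=p_j=\rho=0\}$, and on bounded subsets of $\{\rho>0\}$ we have
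\begin{equation}\label{eq-symbol}
\partial^\beta\psi_j=O(\rho^{-|\beta|})\quad\text{for all }\beta.
\end{equation}
Note that $\Sigma_m=\varnothing$. Define $F=0$ on $\{\rho=0\}$, and elsewhere
\[
F=u^{k-1}\Bigl(y_m-\sum_{j=0}^m c_jy_j\Bigr),\qquad\text{where } c_j=\psi_j\prod_{i=j+1}^m t_i(1-\psi_i).
\]

We check that $F=f$ on $Z(\R)$. Both functions vanish where $\rho=0$, so let $\rho>0$. On $N_j$ we have $\psi_j=0$ and $y_i=0$ for $i\neq j$, whence $F=u^{k-1}y_m=f$. On $M_{ab}$ we have $t_{j+1}\cdots t_my_j=y_m$, and the sum telescopes to give
\[
F=u^{k-1}y_m\prod_{i=0}^m(1-\psi_i).
\]
At a point of $Z\cap M_{ab}$ with $\rho>0$ we have $t_0\ne0$ and $p_0=E=0$. There $\psi_0=1$ and $F=0=f$.

\medskip
\emph{The function $F$ is of class $\C^k$.} It is regular on $\{\rho>0\}$. Let $w$ be a point with $\rho(w)=0$, and fix $j$. If $w\notin\Sigma_i$ for all $i\ge j$, then $c_j$ is regular at $w$. Otherwise let $i\ge j$ be the largest index with $w\in\Sigma_i$; necessarily $i<m$. From $t_i(w)=p_i(w)=0$ we get $t_{i+1}(w)p_{i+1}(w)=0$. So the factor $t_{i+1}(1-\psi_{i+1})$ of $c_j$ is regular at $w$ and vanishes there. By \eqref{eq-symbol} and the Leibniz rule, $\rho^{|\beta|}\partial^\beta c_j$ tends to $0$ at $w$ for all $\beta$.

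Since $u^{k-1}y_j$ is a form of degree $k$ in $u,y$, in both cases all derivatives of $u^{k-1}y_jc_j$ of order at most $k$ have finite limits at $w$, and the function itself tends to $0$. As at the end of the proof of Proposition~\ref{prop-ck}, it follows that $F$ is of class $\C^k$. Thus $f|_{Z(\R)}$ is $k$-regulous.
\end{proof}

\subsection{Rational extensions}

\begin{proof}[Proof of Corollary~\ref{cor-regulous}]
Let $f$ be $k$-regulous on every curve. Then it is of class $\C^k$ on curves, and it is rational on curves by \cite[Proposition~8]{KN}.

If $k=0$, then $f$ is continuous and hereditarily rational, and such functions extend to continuous rational functions on $\R^n$ \cite{KN}. If $k=\infty$, then $f$ is regular on curves, because a rational $\C^\infty$ function on $\R^n$ is regular \cite[Proposition~2.1]{Ku}. By Theorem~\ref{th-main}, $f$ is regular, and so it has a regular extension to $\R^n$ \cite[Section~3.2]{BCR}.

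Let $1\le k<\infty$. If $X$ is smooth and irreducible, then $f$ is rational and of class $\C^k$ by Theorem~\ref{th-smooth}. Banecki \cite{Ba} proved that a rational $\C^k$ function on a nonsingular algebraic subset of $\R^n$ extends to a rational $\C^k$ function on $\R^n$. For general $X$ the statement fails by Theorem~\ref{th-counter}.
\end{proof}

On singular varieties there is a second, algebraic obstruction to a rational extension, which uniformity does not remove. We exhibit it on the surface of \cite[Example~2]{KN}.

\begin{example}
Let $X=(x^3=(1+z^2)y^3)\subset\AB^3$ and $\lambda=(1+z^2)^{1/3}$, so that $X(\R)=\{x=\lambda y\}$. The function $f=\lambda x$ is analytic. It equals $x^2/y$ off the $z$-axis and $0$ on it, so it is hereditarily rational.

Suppose that $f$ has a rational $\C^1$ extension $G$ to $\R^3$. Differentiating $G(\lambda y,y,z)=\lambda^2y$ in $y$ gives $\lambda G_x+G_y=\lambda^2$ on the $z$-axis. There $G_x$ and $G_y$ are rational in $z$ by \cite[Proposition~8]{KN}. This is impossible, since $\lambda$ has degree $3$ over $\R(z)$.

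Nevertheless $f$ is $k$-regulous on each curve $C\subset X$, for every finite $k$. Choose a polynomial $q$ which vanishes on the components of $C$ other than the $z$-axis, with $q(0,0,z)\not\equiv0$. Let $p(z)$ be a positive polynomial agreeing with $\lambda$ to order $N$ at the real zeros $z_i$ of $q(0,0,z)$. Set
\[
F=px+\frac{(1+z^2-p^3)\,xy^2}{x^2+pxy+p^2y^2+q^2}.
\]
The denominator is locally comparable to $x^2+y^2+q^2$, which does not depend on $N$ and vanishes only at the points $(0,0,z_i)$. The numerator vanishes to order at least $N$ at these points. So for large $N$ the function $F$, extended by $0$, is of class $\C^k$. Substituting $x=\lambda y$ shows that $F=f$ on $C(\R)$.
\end{example}

\begin{thebibliography}{99}

\bibitem{Ba} J.~Banecki, \emph{Extension of $k$-regulous functions from varieties of arbitrary dimension}, arXiv:2412.14412.

\bibitem{BM} E.~Bierstone and P.~D.~Milman, \emph{Geometric and differential properties of subanalytic sets}, Ann. of Math. 147 (1998), 731--785.

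\bibitem{BBK} M.~Bilski, J.~Bochnak and W.~Kucharz, \emph{Hartogs-type theorems in real algebraic geometry, I}, arXiv:2203.00506.

\bibitem{BCR} J.~Bochnak, M.~Coste and M.-F.~Roy, \emph{Real Algebraic Geometry}, Springer, 1998.

\bibitem{Bo} J.~Boman, \emph{Differentiability of a function and of its compositions with functions of one variable}, Math. Scand. 20 (1967), 249--268.

\bibitem{F1} C.~Fefferman, \emph{A sharp form of Whitney's extension theorem}, Ann. of Math. 161 (2005), 509--577.

\bibitem{F2} C.~Fefferman, \emph{A generalized sharp Whitney theorem for jets}, Rev. Mat. Iberoam. 21 (2005), 577--688.

\bibitem{FHMM} G.~Fichou, J.~Huisman, F.~Mangolte and J.-P.~Monnier, \emph{Fonctions r\'egulues}, J. Reine Angew. Math. 718 (2016), 103--151.

\bibitem{Ga} A.~M.~Gabrielov, \emph{Formal relations between analytic functions}, Math. USSR Izv. 7 (1973), 1056--1088.

\bibitem{Jo} J.-P.~Jouanolou, \emph{Th\'eor\`emes de Bertini et applications}, Progr. Math. 42, Birkh\"auser, 1983.

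\bibitem{KZ} B.~Klartag and N.~Zobin, \emph{$C^1$ extensions of functions and stabilization of Glaeser refinements}, Rev. Mat. Iberoam. 23 (2007), 635--669.

\bibitem{Ko} J.~Koll\'ar, \emph{Real analytic functions and monomial curves}, Bull. Polish Acad. Sci. Math. 71 (2023), 53--63.

\bibitem{KKK} J.~Koll\'ar, W.~Kucharz and K.~Kurdyka, \emph{Curve-rational functions}, Math. Ann. 370 (2018), 39--69; arXiv:1509.05905.

\bibitem{KN} J.~Koll\'ar and K.~Nowak, \emph{Continuous rational functions on real and $p$-adic varieties}, Math. Z. 279 (2015), 85--97.

\bibitem{Ku} W.~Kucharz, \emph{Rational maps in real algebraic geometry}, Adv. Geom. 9 (2009), 517--539.

\bibitem{Mi} C.~Miller, \emph{Expansions of the real field with power functions}, Ann. Pure Appl. Logic 68 (1994), 79--94.

\end{thebibliography}

\end{document}
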